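\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title{A Short Reduction of the Hall-Paige Conjecture to Sporadic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hall and Paige conjectured that a finite group has a complete mapping whenever its Sylow 2-subgroups are trivial or
noncyclic. The proof of their conjecture rests on a theorem of Wilcox, by which a minimal counterexample is a sporadic
simple group or the Tits group. We give a short proof of this theorem. One argument rules out all doubly transitive
groups, and another rules out all simple groups of Lie type of rank at least two. Neither needs a computer or a
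calculation in any particular family of groups.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, groups are finite. As in \cite{Wilcox}, a group is called \emph{bad} when it has a nontrivial cyclic Sylow
2-subgroup, and \emph{good} when it does not. We regard a \emph{complete mapping} of $G$ as a family of equations
\[
  a_ib_i=c_i\qquad(i\in I)
\]
in which each of $a_i$, $b_i$ and $c_i$ runs through $G$ exactly once. For example, the equations $g\cdot g=g^2$ form a
complete mapping of any group of odd order. Hall and Paige \cite{HP} showed that bad groups have no complete mappings,
and conjectured that all good groups have them (the ``HP conjecture''). One of their basic tools is the following.

\begin{prop}[\cite{HP} Corollary 2]\label{ext}
If $M$ is normal in $G$, and $M$ and $G/M$ have complete mappings, then so does $G$.
\end{prop}
\begin{proof}
Lift a complete mapping of $G/M$ to equations $x_iy_i=z_i$ in $G$, and let $a_jb_j=c_j$ be a complete mapping of $M$.
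For fixed $i$, the three terms of $(x_ia_j)(b_jy_i)=x_ic_jy_i$ run through $x_iM$, $y_iM$ and $z_iM$.
\end{proof}

By a \emph{minimal counterexample} we mean a good group with no complete mapping, such that every good group of smaller
order has one. Extending work of Dalla Volta and Gavioli \cite{DG}, Wilcox \cite{Wilcox} proved that a minimal
counterexample is a sporadic simple group or the Tits group. Evans \cite{Evans09} and Bray (see \cite{Bray}) eliminated
these 27 groups, which settled the conjecture. For sufficiently large groups there are now proofs that avoid the
classification of finite simple groups, by Fourier analysis \cite{EMM} and by absorption \cite{MP}, but both are long.

Most of Wilcox's proof concerns groups of Lie type. He finds a good parabolic subgroup by examining the torus of each
family, and lists its double cosets type by type, using a computer for $E_6$, $E_7$, $E_8$ and $F_4$. The families $A_1$,
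${}^2A_2$ and ${}^2G_2$ in odd characteristic need separate calculations with matrices or commutator relations. We shall
prove the same theorem (Theorem \ref{main}) without any of these steps. Like Wilcox, we use the classification and
textbook facts on $(B,N)$-pairs and root systems. Everything we need about complete mappings is proved here. In
particular, we do not assume the theorems of Hall and Paige on soluble and alternating groups.

Section \ref{sec:simple} shows that a minimal counterexample is simple. It is a condensed form of the reduction in
\cite{Wilcox}, and its two extension results are due to Wilcox and Evans.

Section \ref{sec:dbl} recalls the coset construction of Hall, Paige and Wilcox, and then takes the first new step: a
minimal counterexample cannot be doubly transitive (Proposition \ref{twotrans}). When the stabiliser of a point is bad,
we obtain the complete mapping we need from the stabiliser of a pair of points. This disposes of the alternating groups
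and all groups of Lie rank one together.

Section \ref{sec:lie} takes the second new step. In higher rank, the Weyl group has a proper nontrivial parabolic subgroup
whose cosets all contain elements of order at most $3$, and this alone verifies the double coset criterion of Section
\ref{sec:dbl}.

\section{Reduction to the Simple Case}\label{sec:simple}
The structure of bad groups is classical.

\begin{lem}\label{bad}
The elements of odd order in a bad group form a characteristic subgroup, and the quotient by it is a nontrivial cyclic
2-group.
\end{lem}
\begin{proof}
In the regular representation, a generator of a Sylow 2-subgroup is an odd permutation. The even permutations therefore
form a subgroup of index $2$. It contains all elements of odd order, and is bad or of odd order. Now use induction.
\end{proof}

Since $\Z_2$ is bad, Proposition \ref{ext} does not apply when $M$ or $G/M$ has order $2$. For the first of these cases
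we use the construction of \cite[Proposition 7]{Wilcox}.

\begin{prop}\label{central}
Let $t$ be a central involution of $G$. If $\bar G=G/\gen t$ has even order and has a complete mapping, then $G$ has a
complete mapping.
\end{prop}
\begin{proof}
Let $\bar a_i\bar b_i=\bar c_i$ $(i\in I)$ be a complete mapping of $\bar G$, and choose $y\in G$ whose image $\bar y$ is
an involution. Form a bipartite multigraph on two copies of $\bar G/\gen{\bar y}$, with an edge $i$ from
$\bar b_i\gen{\bar y}$ to $\bar c_i\gen{\bar y}$ for each $i\in I$. All degrees are $2$, so $I$ splits into two perfect
matchings $J$ and $J'$.

For $i\in J'$, replace $\bar b_i$ and $\bar c_i$ by $\bar b_i\bar y$ and $\bar c_i\bar y$. The equations remain true.
Now $\bar b_i$ runs through the same left transversal of $\gen{\bar y}$ on $J'$ as it does on $J$, and likewise for
$\bar c_i$. Lift these two transversals to left transversals $B$ and $C$ of $\{1,t,y,yt\}$ in $G$. Let $b_i\in B$ and
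$c_i\in C$ be the lifts of $\bar b_i$ and $\bar c_i$, so that $a_i=c_ib_i^{-1}$ is a lift of $\bar a_i$. Consider the equations
\begin{align*}
  a_i\cdot b_i&=c_i,& a_it\cdot b_iyt&=c_iy&&(i\in J),\\
  a_i\cdot b_it&=c_it,& a_it\cdot b_iy&=c_iyt&&(i\in J').
\end{align*}
The first factors run through $G$. The second factors run through $B$, $Byt$, $Bt$ and $By$, and the products through
$C$, $Cy$, $Ct$ and $Cyt$. Hence this is a complete mapping.
\end{proof}

For the second case, Evans \cite{Evans92} showed that it is enough to find elements $b$ and $c$ as in the next lemma.
Wilcox obtained them from Frobenius' theorem on the equation $x^n=1$. We count fixed points instead.

\begin{lem}\label{nonconj}
Let $M$ have index $2$ in a good group $G$. There are $b,c\in G-M$ such that no odd power of $b$ is conjugate to a power
of $c$.
\end{lem}
\begin{proof}
Let $P$ be a Sylow 2-subgroup, choose $c\in P-M$, and put $C=\gen c$. Since $P$ is not cyclic, $[G:C]$ is even. Hence
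the number $f$ of fixed points of $c$ on $G/C$ is even.

Each orbit of $P$ on $G/C$ has length $2^j[P:C]$ for some $j\geq0$. As $[G:P]$ is odd, the number $k$ of orbits with
$j=0$ is odd. The stabiliser in $P$ of a point in such an orbit is a conjugate of $C$, and has $|C|/2$ elements outside
$M$. The stabiliser of any other point is a proper subgroup of a conjugate of $C$, so it consists of squares and lies in
$M$. Thus the $|P|/2$ elements of $P-M$ have $k|P|/2$ fixed points in total, an average of $k$.

If an element of $P-M$ fixes a point, then it generates a conjugate of $C$, so it fixes exactly $f$ points. Since
$k\neq f$, some $b\in P-M$ fixes no point. Its odd powers generate $\gen b$, so they fix no point either.
\end{proof}

\begin{prop}\label{index2}
Let $M$ have index $2$ in a good group $G$. If $M$ has a complete mapping, then so does $G$.
\end{prop}
\begin{proof}
Take $b$ and $c$ from Lemma \ref{nonconj}. Choose a representative $r$ of each double coset $\gen cr\gen b$, and put
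$\epsilon(c^jrb^k)=k\bmod2$. The lemma says that $\epsilon:G\rightarrow\Z_2$ is well defined. It satisfies
$\epsilon(cg)=\epsilon(g)$ and $\epsilon(gb)=\epsilon(g)+1$. Given a complete mapping $x_iy_i=z_i$ of $M$, take all equations
\[
  (c^ex_i)(y_ib^f)=c^ez_ib^f\qquad\text{with }e,f\in\{0,1\},\quad e+f\equiv\epsilon(z_i)\pmod 2.
\]
Each of the two factors runs through $G$ once. The product $g$ determines $e$, since $\epsilon(g)\equiv e$. The coset
$gM$ then determines $f$, and so $g$ determines $i$. Hence the products are distinct.
\end{proof}

\begin{thm}\label{simple}
A minimal counterexample $G$ is a nonabelian simple group.
\end{thm}
\begin{proof}
The order of $G$ is even, and hence divisible by $4$. A normal subgroup of odd order has a complete mapping and a good
quotient, so it is trivial by Proposition \ref{ext}. By Lemma \ref{bad}, every bad normal subgroup of $G$ is therefore a
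cyclic 2-group.

Suppose $G$ has a central involution $t$. By Proposition \ref{central}, $G/\gen t$ is bad for every such $t$. The
subgroup of elements of odd order in $G/\gen t$ has a bad normal preimage in $G$, so it is trivial. Thus $G/\gen t$ is a
cyclic 2-group, and $G\cong\Z_{2^k}\times\Z_2$ with $k\geq1$. If $k\geq2$, another choice of $t$ gives the good quotient
$\Z_{2^{k-1}}\times\Z_2$. If $k=1$, then $G$ is the additive group of the field $\{0,1,\omega,\omega^2\}$, which has the
complete mapping $x+\omega x=\omega^2x$. Both are contradictions. So $G$ has no central involution, and consequently no
bad normal subgroup.

Now let $M$ be a maximal normal subgroup, and suppose $M\neq1$. Being good, $M$ has a complete mapping. By Proposition
\ref{ext} the simple group $G/M$ is bad, so it has order $2$ by Lemma \ref{bad}. This contradicts Proposition
\ref{index2}. Hence $G$ is simple, and it is nonabelian because $4$ divides $|G|$.
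\end{proof}

\section{Double Cosets and Double Transitivity}\label{sec:dbl}
Let $H$ be a subgroup of $G$. The \emph{type} of a pair of left cosets $(xH,zH)$ is the double coset $Hx^{-1}zH$. It is
unchanged when both cosets are multiplied on the left by an element of $G$. Call a permutation $\pi$ of $G/H$
\emph{balanced} if each double coset $D$ is the type of exactly $|D|/|H|$ of the pairs $(X,\pi(X))$. The next result
restates \cite[Proposition 14]{Wilcox}, and its construction goes back to \cite[Theorem 1]{HP}.

\begin{prop}\label{balanced}
If $H$ has a complete mapping and $G/H$ has a balanced permutation, then $G$ has a complete mapping.
\end{prop}
\begin{proof}
Write the permutation as $x_iH\mapsto z_iH$ $(i\in I)$. A double coset $D=HgH$ contains $|D|/|H|$ left cosets and equally
many right cosets, and every left coset $hgH$ meets every right coset $Hgh'$. So these left and right cosets have a
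common set of representatives. Assign them to the indices $i$ for which $(x_iH,z_iH)$ has type $D$. Doing this for each
$D$ gives elements $y_i\in Hx_i^{-1}z_iH$ which form both a left and a right transversal of $H$. After changing $x_i$ and
$z_i$ within their left cosets, we have $x_iy_i=z_i$.

Let $a_jb_j=c_j$ be a complete mapping of $H$. For each pair $(i,j)$ there are unique $d\in H$ and $r\in I$ with
$y_ia_j=dy_r$, and then
\[
  (x_id)(y_rb_j)=z_ic_j.
\]
These products run through $G$ once. It remains to see that either factor determines $(i,j)$, for which we use
\[
  d^{-1}y_i=y_ra_j^{-1}.
\]
The factor $x_id$ determines $i$ and $d$, hence the left side, and hence $j$ because the $y_r$ form a left transversal.
The factor $y_rb_j$ determines $r$ and $j$, hence the right side, and hence $i$ because the $y_i$ form a right transversal.
\end{proof}

The following case of \cite[Corollary 15]{Wilcox} is the one applied in \cite{Bray}, where it is verified by finding double
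coset representatives of order $3$.

\begin{cor}\label{cube}
If $H$ has a complete mapping and $1\in D^3$ for every double coset $D$ of $H$, then $G$ has a complete mapping.
\end{cor}
\begin{proof}
Fix $D$. Form a bipartite graph by joining $xH\subseteq D$ to $zH\subseteq D^{-1}$ when $x^{-1}z\in D$. It has an edge
because $1\in D^3$. Both sides have $|D|/|H|$ vertices, and $H$ acts on the graph, transitively on each side. So the graph
is regular of positive degree, and has a perfect matching by K\"onig's theorem. As $D$ varies, these matchings make up a
balanced permutation.
\end{proof}

Corollary \ref{cube} deals at once with a doubly transitive group whose point stabiliser has a complete mapping (compare
\cite{Evans09}). The substance of the next result is the case of a bad stabiliser. There, the subgroup $K$ below takes
the role that the unipotent subgroup has in \cite{Wilcox}.

\begin{prop}\label{twotrans}
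A minimal counterexample $G$ has no doubly transitive action.
\end{prop}
\begin{proof}
Suppose $G$ is doubly transitive on $m\geq2$ points. By Theorem \ref{simple} the action is faithful and $m\geq3$. Choose an
involution $n\in G$ and two points which it interchanges. Let $B$ be the stabiliser of the first point, $T$ the stabiliser
of both points, and $N=T\cup nT$ the stabiliser of the pair.

The double cosets of $B$ are $B$ and $D=BnB$, and $D^2=G$ because $|D|>|G|/2$. By Corollary \ref{cube}, $B$ must be bad.
Hence $B$ contains no Sylow 2-subgroup of $G$, so $m$ is even. Let $K$ be the subgroup of elements of odd order in $B$.
It has a complete mapping, so by Proposition \ref{balanced} it suffices to construct a balanced permutation of $G/K$.

Put $L=T\cap K$. This is the set of elements of odd order in $T$, so it is normal in $N$. Let
\[
  Q=N/L\qquad\text{and}\qquad C=T/L.
\]
Since $[B:T]=m-1$ is odd and $B/K$ is a 2-group, we have $B=TK$. Thus $[K:L]=m-1$, and $C\cong B/K$ is a nontrivial cyclic
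2-group. The 2-group $Q$ has an involution inside $C$ and another, $nL$, outside it. So $Q$ is good, and by minimality it
has a complete mapping $a_ib_i=c_i$.

We next describe the cosets of $K$. For $x\in Q$, the sets $xK$ and $KxK$ are well defined, and the $xK$ are the distinct
left cosets of $K$ in $B\cup nB$. If $x\in C$, then $KxK$ is a single left coset. If $x=gL\notin C$, then
$K\cap gKg^{-1}$ fixes both points and contains $L$, so it equals $L$. In this case $KxK$ consists of $[K:L]=m-1$ left
cosets. Summed over $x\in Q$, these numbers give $m|C|=[G:K]$. Since $G=B\cup BnB=KNK$, every double coset is $KxK$ for
exactly one $x\in Q$.

Let $c$ generate $C$, write $n$ also for $nL$, and define a permutation $\sigma$ of $Q$ by
\[
  \sigma(u)=u^{-1}n\qquad\text{and}\qquad\sigma(un)=u^{-1}c\qquad\text{for }u\in C.
\]
The corresponding values of $x^{-1}\sigma(x)$ are $u^{-2}n$ and $nu^{-2}c$. Now $u^{-2}$ runs twice through the subgroup
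$C_0$ of index $2$ in $C$, and $C_0n=nC_0$. Hence $x^{-1}\sigma(x)$ runs exactly twice through $Q-C$ as $x$ runs through $Q$.

Divide the $m$ left cosets of $B$ into pairs, one of which is $\{B,nB\}$. By double transitivity, we can write each of the
other pairs as $\{gB,gnB\}$ for a chosen $g\in G$. Define a permutation $\pi$ of $G/K$ by
\begin{align*}
  \pi(a_iK)&=c_iK&&\text{within }B\cup nB,\\
  \pi(gxK)&=g\sigma(x)K\quad(x\in Q)&&\text{within each other }gB\cup gnB.
\end{align*}
The first line produces each type $Kb_iK$ once. Each of the other $m/2-1$ pairs produces each type $KxK$ with $x\notin C$
twice, and no other types. So $KxK$ occurs once if $x\in C$, and $1+2(m/2-1)=m-1$ times otherwise. Thus $\pi$ is balanced.
\end{proof}

\section{Groups of Lie Type}\label{sec:lie}
In Lemmas \ref{good}--\ref{weyl}, $G$ is a simple Chevalley group or twisted group in characteristic $p$. The Tits group is
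not counted among these. Then $G$ has a $(B,N)$-pair, whose Weyl group $W$ is a finite Coxeter group with generating set $S$
and length function $\ell$. Write $D_w=BwB$ for $w\in W$, and $W_J=\gen J$ for $J\subseteq S$. We need only the following
standard facts (\cite{Carter} Chapters 8, 13 and 14).
\begin{enumerate}
\item[(a)] $G$ is the disjoint union of the $D_w$. We have $D_uD_v=D_{uv}$ if $\ell(uv)=\ell(u)+\ell(v)$, and
$D_s^2=B\cup D_s$ for $s\in S$.
\item[(b)] $P_J=BW_JB$ is a subgroup, and it is proper if $J\neq S$.
\item[(c)] If $w\neq1$, then $|D_w|/|B|$ is a power of $p$ greater than $1$.
\item[(d)] If $|S|\geq3$, then $W$ is the Weyl group of an irreducible (reduced, crystallographic) root system, and $S$ is
the set of simple reflections.
\end{enumerate}
The three lemmas below allow us to take $H=P_J$ in Corollary \ref{cube}.

\begin{lem}\label{good}
If $J$ is nonempty, then $P_J$ is good.
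\end{lem}
\begin{proof}
If $p=2$, then $[G:B]$ is odd by (a) and (c). So $P_J$ contains a Sylow 2-subgroup of $G$, and $G$ is good by Lemma \ref{bad}.

If $p$ is odd, choose $s\in J$. The subgroup $P=B\cup D_s$ is doubly transitive on $P/B$, and by (c) its degree is even and
at least $4$. If $P_J$ were bad, then $P$ would be too, so $P$ would have a normal subgroup of odd order with cyclic quotient.
A normal subgroup of a doubly transitive group acts transitively or trivially, and this one cannot be transitive. So a
cyclic group would be doubly transitive on at least $4$ points, which is impossible.
\end{proof}

The next proof uses the usual induction on involutions in a Coxeter group (see for instance \cite{RS}). It extends the
calculation made for certain special involutions in \cite[Lemma 18]{Wilcox}.

\begin{lem}\label{order}
If $w\in W$ has order at most $3$, then $1\in D_w^3$.
\end{lem}
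\begin{proof}
If $w^3=1$, then $D_w^3\supseteq D_{w^3}=B$. If $w^2=1$, then $1\in D_w^2$, so it is enough to show that $D_w^2\supseteq D_w$.
We do this by induction on $\ell(w)$, the case $w=1$ being clear.

Write $w=sv$ with $s\in S$ and $\ell(v)=\ell(w)-1$. Since $w=w^{-1}$, we also have $\ell(ws)<\ell(w)$. By the exchange
condition, $ws$ is obtained by deleting one letter from a reduced word for $w$ beginning with $s$. If the first letter is
deleted, then $w=sv=vs$ and $v^2=1$. In this case $D_w=D_sD_v=D_vD_s$, so
\[
  D_w^2=D_s^2D_v^2\supseteq D_sD_v=D_w.
\]
Otherwise $w=sus$ with $\ell(u)=\ell(w)-2$ and $u^2=1$. In this case $D_w=D_sD_uD_s$, so
\[
  D_w^2=D_sD_uD_s^2D_uD_s\supseteq D_sD_u^2D_s\supseteq D_w.\qedhere
\]
\end{proof}

For the last lemma, recall some properties of an irreducible root system (\cite{Bourbaki} V.3.3 and VI.1). Its Weyl group
acts irreducibly on the span of the roots. Its highest root $\theta$ is long, has nonnegative inner product with every
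simple root $\alpha_i$, and equals $\sum m_i\alpha_i$ with all $m_i\geq1$. The stabiliser of $\theta$ is generated by the
simple reflections that fix $\theta$. We write $s_\alpha$ for the reflection in a root $\alpha$.

\begin{lem}\label{weyl}
If $|S|\geq2$, there is a nonempty proper subset $J\subset S$ such that every coset $wW_J$ contains an element of order at
most $3$.
\end{lem}
\begin{proof}
If $|S|=2$, take $J=\{s\}$ for either $s\in S$. Then $W$ is dihedral, and one of $w$ and $ws$ is a reflection.

Let $|S|\geq3$, and scale the root system in (d) so that $(\theta,\theta)=2$. Then the inner product of a long root with any
root is an integer. Let $J$ be the set of simple reflections fixing $\theta$, so that $W_J$ is the stabiliser of $\theta$.
The equation $2=\sum m_i(\alpha_i,\theta)$ shows that exactly one or two simple roots are not orthogonal to $\theta$. Hence
$J$ is nonempty and proper.

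Put $\beta=w\theta$. We must find an element $v\in W$ of order at most $3$ with $v\theta=\beta$. When $(\theta,\beta)\neq0$,
it is given by the following table.
\[
\begin{array}{c|cccc}
  (\theta,\beta)&2&-2&1&-1\\ \hline
  v&1&s_\theta&s_{\theta-\beta}&s_\theta s_\beta\\
  \text{order of }v&1&2&2&3
\end{array}
\]

Suppose then that $(\theta,\beta)=0$. The span of the roots not orthogonal to $\theta$ is invariant under the reflections in
those roots, and also under the remaining reflections, which fix $\theta$. It is therefore the whole space, so some root
$\gamma$ is orthogonal to neither $\theta$ nor $\beta$. Such a root is proportional to neither, so its inner products with
them are $\pm1$. Applying $s_\theta$ and $s_\beta$ to $\gamma$ as necessary, we may assume that
\[
  (\gamma,\theta)=1\qquad\text{and}\qquad(\gamma,\beta)=-1.
\]
Now $(\gamma,\theta-\beta)=2$ and $\theta-\beta$ has length $2$. By the Cauchy-Schwarz inequality $(\gamma,\gamma)\geq1$,
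with equality only if $2\gamma=\theta-\beta$. If equality holds, take $v=s_\gamma$. If not, then $(\gamma,\gamma)=2$,
because $2(\theta,\gamma)/(\gamma,\gamma)$ is an integer. The long root
\[
  \delta=-s_\theta s_\beta\gamma=\theta-\beta-\gamma
\]
then satisfies $(\delta,\gamma)=0$ and $(\delta,\theta)=1$. So $v=s_\gamma s_\delta$ is an involution, and
$v\theta=\theta-\gamma-\delta=\beta$.
\end{proof}

Wilcox's theorem now follows.

\begin{thm}\label{main}
Every minimal counterexample to the HP conjecture is the Tits group or one of the 26 sporadic simple groups.
\end{thm}
\begin{proof}
A minimal counterexample $G$ is nonabelian and simple by Theorem \ref{simple}. If it is not one of the groups named, then
by the classification \cite{GLS} it is an alternating group, or a simple Chevalley or twisted group. The alternating groups
are doubly transitive, as are the groups with $|S|=1$ acting on $G/B$. Proposition \ref{twotrans} excludes both.

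So $|S|\geq2$. Take $J$ from Lemma \ref{weyl}. The subgroup $P_J$ is proper, and good by Lemma \ref{good}, so it has a
complete mapping. By (a) and Lemma \ref{weyl}, each double coset $D$ of $P_J$ contains some $D_v$ with $v$ of order at most
$3$. Hence $1\in D^3$ by Lemma \ref{order}. Corollary \ref{cube} now gives a complete mapping of $G$, a contradiction.
\end{proof}

\end{document}
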